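\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\DPn}{\mathsf{DP(n)}}
\newcommand{\DSn}{\mathsf{DS(n)}}
\newcommand{\Fn}{\mathsf{F(n)}}
\newcommand{\Fm}{\mathsf{F(n-1)}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\ox}{\overline{x}}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noindent{\em Proof }}

\begin{document}

\title{\bf\large A Short Proof of the Degree Partition Polytope Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
Let $\DPn$ be the convex hull of the weakly decreasing degree sequences of
simple graphs with $n$ vertices. Bhattacharya, Sivasubramanian, and
Srinivasan proved that:

\noi (i) $\DPn$ is the Fulkerson-Hoffman-McAndrew polytope $\Fn$.

\noi (ii) Its extreme points are exactly the degree partitions of threshold
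graphs.

Their proof combines isotonic regression, linear programming duality, and a
dual solution taken from earlier work on the polytope of degree sequences.
We give a short proof that needs none of these. A single perturbation shows
that every extreme point of $\Fn$ has $x_1=n-1$ or $x_n=0$, and both
statements follow by induction on $n$.
\end{abstract}

\section{\large Introduction}

Among the degree sequences of graphs, those of threshold graphs are extremal
in several senses; Chapter 3 of Mahadev and Peled {\bf\cite{mp}} is the
standard account. This note concerns one such statement, a theorem of
Bhattacharya, Sivasubramanian, and Srinivasan {\bf\cite{bss}}, which we prove
directly from the definitions.

All graphs are simple, and $n\geq 1$. Listing the vertex degrees of a graph
in weakly decreasing order, zeros included, gives its {\em degree partition}.
Write $DP(n)$ for the set of degree partitions of graphs on
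$[n]=\{1,\ldots,n\}$. The convex hull of $DP(n)$ in $\RE^n$ is the
{\em polytope of degree partitions} $\DPn$. A graph is {\em threshold}
(Chv\'atal and Hammer {\bf\cite{ch}}) if each of its nonempty induced
subgraphs has an isolated vertex or a dominating vertex, that is, one adjacent
to all the others. The degree partitions of threshold graphs on $[n]$ are
called {\em threshold partitions}, and they form the set $TP(n)$.

Call a pair $(k,l)$ of nonnegative integers {\em admissible} if
$1\leq k+l\leq n$. The {\em Fulkerson-Hoffman-McAndrew polytope} $\Fn$
consists of the points $x\in\RE^n$ with
\begin{gather}
x_1\geq x_2\geq\cdots\geq x_n, \label{ord}\\
\sum_{i=1}^{k}x_i\;-\sum_{i=n-l+1}^{n}x_i\;\leq\;k(n-1-l)
\qquad\mbox{for all admissible }(k,l). \label{fhm}
\end{gather}
The pairs $(1,0)$ and $(0,1)$ give $x_1\leq n-1$ and $x_n\geq 0$, so $\Fn$ is
bounded. The inequalities (\ref{fhm}) come from {\bf\cite{fhm}} and are a
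linear form of the Erd\H{o}s-Gallai conditions {\bf\cite{eg}}.

The corresponding polytope for unsorted sequences was understood first. Let
$\DSn$ be the convex hull of the degree sequences of graphs on $[n]$. The
following result is due to Koren {\bf\cite{k}}. Peled and Srinivasan
{\bf\cite{ps}} gave a second proof, and Stanley {\bf\cite{s}} went on to
study $\DSn$ as a zonotope.

\begin{thm}\label{koren}
A point of $\RE^n$ lies in $\DSn$ if and only if its weakly decreasing
rearrangement lies in $\Fn$. The extreme points of $\DSn$ are the degree
sequences of the threshold graphs on $[n]$.
\end{thm}

Cutting a symmetric polytope by the inequalities (\ref{ord}) usually creates
new extreme points. The main theorem of {\bf\cite{bss}} says that for $\DSn$
it creates none.

\begin{thm}\label{main}
For every $n\geq 1$ we have $\DPn=\Fn$, and the set of extreme points of this
polytope is $TP(n)$.
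\end{thm}

The only earlier proof of Theorem \ref{main} that we know is the one in
{\bf\cite{bss}}, which optimizes an arbitrary linear function. The cost vector
is first made monotone by repeated averaging, and exchange arguments in the
lattice of threshold graphs show that this preserves the largest optimal
threshold partition. Optimality over $\Fn$ is then certified by a dual
solution. Part of that solution is computed from the averaging, and the rest
is imported from the proof of Theorem \ref{koren} in {\bf\cite{ps}}.

We look instead at a single point $x\in\Fn$ with $x_1<n-1$ and $x_n>0$. We
show that its largest and smallest coordinates can be moved together, either
up or down, without leaving $\Fn$. Hence every extreme point satisfies
$x_1=n-1$ or $x_n=0$, just as every threshold graph has a dominating or an
isolated vertex, and induction does the rest. No theorem on degree sequences
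is assumed. From convexity we need only that a polytope is the convex hull of
its extreme points, and that the extreme points of a face are the extreme
points of the polytope that lie on it. In particular Theorem \ref{koren} is not
used, so the short derivation of it from Theorem \ref{main} in
{\bf\cite[Section 1]{bss}} now gives an independent proof of that theorem too.

Several ingredients are borrowed. The symmetric form (\ref{slack}) of the
inequalities, with its counting interpretation, is Koren's condition as
presented by Isaak and West {\bf\cite{iw}}. The direction in which we move is
one of the vectors $\Omega_{I,J}$ of {\bf\cite[Section 5]{bss}}. That section
also uses the faces $x_n=0$ and $x_1=n-1$ inductively, but it does so to find
the edges of $\DPn$ once Theorem \ref{main} is known. Locating extreme points
through their tight inequalities is a standard method; Bhattacharya,
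Friedland, and Peled {\bf\cite{bfp}} apply it to dual degree partitions. Our
contribution is Lemma \ref{tight}, which makes this method work for $\Fn$.

Section 2 collects three easy facts about degree partitions. Section 3
contains the perturbation and the proof of Theorem \ref{main}.

\section{\large Threshold graphs and complements}

For $x\in\RE^n$ and an admissible pair $(k,l)$, let $s_x(k,l)$ be the right
side of (\ref{fhm}) minus the left side. Thus
\begin{equation}\label{slack}
s_x(k,l)\;=\;\sum_{i=1}^{k}(n-1-x_i)\;+\sum_{i=n-l+1}^{n}x_i\;-\;kl .
\end{equation}
We say that $(k,l)$ is {\em tight} at $x$ if $s_x(k,l)=0$. The
{\em complement} of $x$ is
$$\ox=(n-1-x_n,\;\ldots,\;n-1-x_1).$$
Complementation is an affine involution of $\RE^n$, and (\ref{slack}) shows
that
\begin{equation}\label{sym}
s_{\ox}(k,l)=s_x(l,k).
\end{equation}

\begin{lemma}\label{basic}
(i) $TP(n)\subseteq DP(n)\subseteq\Fn$.\\
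(ii) Complementation maps each of $\Fn$ and $TP(n)$ onto itself.\\
(iii) Every $d\in TP(n)$ has $d_1=n-1$ or $d_n=0$. For $n\geq 2$, those with
$d_n=0$ form the set $TP(n-1)\times\{0\}$.
\end{lemma}

\pf (i) The first inclusion holds by definition. For the second, take a graph
on $[n]$ with degrees $d_1\geq\cdots\geq d_n$ and an admissible pair $(k,l)$.
Each of the $kl$ pairs of vertices $i,j$ with $i\leq k$ and $j>n-l$ is either
a nonedge, counted in $n-1-d_i$, or an edge, counted in $d_j$. So
$s_d(k,l)\geq 0$.

\noi (ii) Complementation preserves (\ref{ord}), and by (\ref{sym}) it
preserves (\ref{fhm}). If a graph has degree partition $d$, then its
complement has degree partition $\overline{d}$. Complementing a graph
exchanges isolated and dominating vertices in every induced subgraph, so it
preserves the threshold property.

\noi (iii) A threshold graph has a dominating or an isolated vertex, and it
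remains threshold when an isolated vertex is added or deleted. $\Box$

\section{\large Moving the largest and smallest coordinates}

The first lemma says that a tight inequality cannot split the block of largest
coordinates or the block of smallest coordinates.

\begin{lemma}\label{tight}
Let $x\in\Fn$ satisfy $0<x_n<x_1<n-1$. Suppose that exactly $p$ coordinates of
$x$ equal $x_1$ and exactly $q$ equal $x_n$. Then every pair $(k,l)$ that is
tight at $x$ has $k\geq p$ and $l\geq q$.
\end{lemma}

\pf The point $\ox$ satisfies the same hypotheses with $p$ and $q$ exchanged,
so by (\ref{sym}) it is enough to prove that $k\geq p$. If this fails, choose
a tight pair $(k,l)$ with $k$ as small as possible. Then $k<p$, so
$x_1=\cdots=x_{k+1}$. Every term of the two sums in (\ref{slack}) is positive,
and there is at least one term, so $k,l\geq 1$. There are two cases.

\medskip
\noi (a) $k+l<n$: We have
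$$0=s_x(k,l)=k(n-1-l-x_1)+\sum_{i=n-l+1}^{n}x_i .$$
The last sum is positive, so $n-1-l-x_1<0$. The pair $(k+1,l)$ is admissible,
and
$$s_x(k+1,l)=s_x(k,l)+(n-1-l-x_1)<0 .$$
This contradicts $x\in\Fn$.

\medskip
\noi (b) $k+l=n$: Since $k<p<n$ we have $l\geq 2$, so $(k-1,l-1)$ is
admissible. Passing from $(k,l)$ to $(k-1,l-1)$ in (\ref{slack}) removes the
terms $n-1-x_k$ and $x_{k+1}$, whose sum is $n-1$. It also lowers the product
$kl$ by $k+l-1=n-1$. Hence $(k-1,l-1)$ is tight, contrary to the choice
of~$k$. $\Box$

\begin{lemma}\label{move}
Every extreme point $x$ of $\Fn$ has $x_1=n-1$ or $x_n=0$.
\end{lemma}

\pf Let $x\in\Fn$ have $x_1<n-1$ and $x_n>0$. We show that $x$ is not extreme.
If $x_1=x_n$, then $x$ lies strictly between $(0,\ldots,0)$ and
$(n-1,\ldots,n-1)$, which belong to $\Fn$ by Lemma \ref{basic}(i). Otherwise
take $p$ and $q$ as in Lemma \ref{tight}, so that $p+q\leq n$, and put
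$$v=(\underbrace{q,\ldots,q}_{p},\;\underbrace{0,\ldots,0}_{n-p-q},\;
\underbrace{p,\ldots,p}_{q}).$$
If $x_i=x_{i+1}$, then $v_i=v_{i+1}$. If $(k,l)$ is tight at $x$, then Lemma
\ref{tight} and $k+l\leq n$ give $p\leq k\leq n-q$ and $q\leq l\leq n-p$, so
$$\sum_{i=1}^{k}v_i\;-\sum_{i=n-l+1}^{n}v_i\;=\;pq-qp\;=\;0 .$$
Thus each inequality in (\ref{ord}) and (\ref{fhm}) that is an equality at $x$
is also an equality at $x\pm\varepsilon v$. The finitely many others remain
strict for small $\varepsilon>0$. So $x$ is the midpoint of two distinct
points $x\pm\varepsilon v$ of $\Fn$. $\Box$

\medskip
For example, at $x=(3,3,2,1,1)$ we have $p=q=2$, and the tight pairs are
$(2,2)$, $(2,3)$, and $(3,2)$. Here $v=(2,2,0,2,2)$, and $x\pm\frac12v$ are
the threshold partitions $(4,4,2,2,2)$ and $(2,2,2,0,0)$.

\medskip
\pf (of Theorem \ref{main}) We show by induction on $n$ that the set of extreme
points of $\Fn$ is $TP(n)$. This suffices: $\Fn$ is then the convex hull of
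$TP(n)$, and taking convex hulls in Lemma \ref{basic}(i) gives
$\Fn\subseteq\DPn\subseteq\Fn$.

For $n=1$, both $\Fn$ and $TP(n)$ equal $\{0\}$. Let $n\geq 2$. We claim that
the face of $\Fn$ on which $x_n=0$ is
\begin{equation}\label{face}
\{x\in\Fn\;:\;x_n=0\}\;=\;\Fm\times\{0\}.
\end{equation}
When $x_n=0$, the inequality $(k,l+1)$ of $\Fn$ is the inequality $(k,l)$ of
$\Fm$ applied to $(x_1,\ldots,x_{n-1})$. So the left side of (\ref{face}) is
contained in the right side. Conversely, by induction the right side is the
convex hull of $TP(n-1)\times\{0\}$, and this set lies in $\Fn$ by Lemma
\ref{basic}(i) and (iii).

By (\ref{face}) and induction, the extreme points of $\Fn$ with last
coordinate $0$ form the set $TP(n-1)\times\{0\}$. By Lemma \ref{basic}(iii),
they are precisely the members of $TP(n)$ with last coordinate $0$. Taking
complements and using Lemma \ref{basic}(ii), we see that the extreme points
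with first coordinate $n-1$ are precisely the members of $TP(n)$ with first
coordinate $n-1$. Every extreme point is of one of these two kinds by Lemma
\ref{move}, and so is every member of $TP(n)$ by Lemma \ref{basic}(iii). The
two sets therefore coincide. $\Box$

\begin{thebibliography}{BSS}

\bibitem[BFP]{bfp} A. Bhattacharya, S. Friedland, and U. N. Peled,
{\em The polytope of dual degree partitions}, arXiv:math/0612061 (2006).

\bibitem[BSS]{bss} A. Bhattacharya, S. Sivasubramanian, and M. K. Srinivasan,
{\em The polytope of degree partitions}, Electron. J. Combin. 13 (2006),
\#R46. Section numbers refer to arXiv:math/0512402.

\bibitem[CH]{ch} V. Chv\'atal and P. L. Hammer, {\em Aggregation of
inequalities in integer programming}, Ann. Discrete Math. 1 (1977), 145--162.

\bibitem[EG]{eg} P. Erd\H{o}s and T. Gallai, {\em Graphs with prescribed
degrees of vertices} (in Hungarian), Mat. Lapok 11 (1960), 264--274.

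\bibitem[FHM]{fhm} D. R. Fulkerson, A. J. Hoffman, and M. H. McAndrew,
{\em Some properties of graphs with multiple edges}, Canad. J. Math. 17
(1965), 166--177.

\bibitem[IW]{iw} G. Isaak and D. B. West, {\em The edge-count criterion for
graphic lists}, Electron. J. Combin. 17 (2010), \#N36.

\bibitem[K]{k} M. Koren, {\em Extreme degree sequences of simple graphs},
J. Combin. Theory Ser. B 15 (1973), 213--224.

\bibitem[MP]{mp} N. V. R. Mahadev and U. N. Peled, {\em Threshold Graphs and
Related Topics}, Ann. Discrete Math. 56, North-Holland, Amsterdam, 1995.

\bibitem[PS]{ps} U. N. Peled and M. K. Srinivasan, {\em The polytope of degree
sequences}, Linear Algebra Appl. 114/115 (1989), 349--377.

\bibitem[S]{s} R. P. Stanley, {\em A zonotope associated with graphical degree
sequences}, in Applied Geometry and Discrete Mathematics, DIMACS Ser. Discrete
Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991, 555--570.

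\end{thebibliography}

\end{document}
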